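\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Succ}{Succ}
\newcommand{\s}{\subseteq}
\newcommand{\rr}{\triangleright}
\newcommand{\rl}{\triangleleft}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{Irreducible representations of Hecke--Kiselman monoids
of arbitrary oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Theta$ be any finite oriented graph and $K$ any field. We classify the
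irreducible representations, of finite or infinite dimension, and the prime
ideals of the Hecke--Kiselman algebra $K[\HK_\Theta]$. The representations are
parametrized by pairs consisting of a set of vertices and a simple
representation of an explicit finite quiver with commutativity relations. Each
of them is constructed as the row space of a sandwich matrix. A classification
was previously known when $K[\HK_\Theta]$ satisfies a polynomial identity and
$K$ is algebraically closed. For PI-algebras we obtain a closed list in terms
of exterior powers, with all dimensions. For every other graph the parameter
set contains the simple modules of every finitely generated algebra.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite oriented graph, without loops and with at most one
arrow between two vertices. Let $V$ be its set of vertices and $n=|V|$. The
Hecke--Kiselman monoid $\HK_\Theta$ of Ganyushkin and Mazorchuk \cite{GM} is
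generated by $V$, subject to the relations
\begin{itemize}
\item[(i)] $t^2=t$ for $t\in V$,
\item[(ii)] $st=ts$ if $s$ and $t$ are not adjacent,
\item[(iii)] $sts=tst=st$ if $s\to t$.
\end{itemize}
The monoid of the cycle $x_1\to x_2\to\cdots\to x_n\to x_1$ is denoted by $C_n$.

For acyclic $\Theta$ the monoid is finite, and its irreducible representations
are one-dimensional and indexed by idempotents \cite{GM}. M\k{e}cel and
Okni\'nski \cite{MO1} proved that $K[\HK_\Theta]$ is a PI-algebra if and only if
no two different oriented cycles of $\Theta$ are joined by an oriented path of
length $\geqslant 0$. Okni\'nski and Wiertel found a chain of ideals in $C_n$
whose factors are close to semigroups of matrix type \cite{OW1}, and they
determined the radical in the PI case \cite{OW2}. On this basis Wiertel
\cite[Theorems 4.2 and 7.1]{W} classified the irreducible representations of the
PI-algebras $K[\HK_\Theta]$ over an algebraically closed field. There the problem
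reduces to $C_n$, and the degrees are the ranks of certain specialized sandwich
matrices, which are computed in \cite{W} for $n=3$. We know of no earlier
classification for a graph outside the PI case.

Here both hypotheses are removed. For $X\s V$ let $X^\circ$ be the \emph{core} of
$X$, that is, the graph obtained from the subgraph induced on $X$ by deleting
sources and sinks as long as there are any. We attach to it a finite quiver
$Q(X^\circ)$ with commutativity relations, whose vertices are the acyclic
orientations of the underlying graph. Our main result, Theorem~\ref{main}, is a
bijection, for every $\Theta$ and every field $K$,
\[
\left\{\begin{array}{c}\text{simple}\\ K[\HK_\Theta]\text{-modules}\end{array}\right\}
\longleftrightarrow
\bigsqcup_{X\s V}
\left\{\begin{array}{c}\text{simple representations of }Q(X^\circ)\\
\text{in which every arrow label acts non-trivially}\end{array}\right\}.
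\]
It is given by an explicit construction, it preserves endomorphism rings and
finite dimensionality, and it has a counterpart for prime ideals. In the PI case
it leads to explicit modules, and to the ranks of the sandwich matrices of
\cite{OW1} for all $n$. In every other case the right-hand side contains the
simple modules of any given finitely generated algebra. So a list of the kind
available for PI-algebras cannot be expected there.

The method is to compare two multiplications on the space $K[\HK_\Theta]$: the
usual one, and that of the associated graded algebra. On finitely many ideal
factors they associate with each other. This produces Morita contexts, which
take over the role of the semigroups of matrix type. The resulting modules are
modelled on the classical construction for completely $0$-simple semigroups
\cite[Chapter 5]{CP}, which is also the model for \cite{W}.

We fix some notation. Put $H=\HK_\Theta$ and $A=K[H]$. Modules are right modules,
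considered up to isomorphism, and operators are written on the right. If
$s\to t$, then $s$ is a \emph{predecessor} of $t$ and $t$ is a \emph{successor}
of $s$. A \emph{gap} of $t$ in a word is the factor between two consecutive
occurrences of $t$. A word is \emph{p-reduced} if every gap of every letter
contains a predecessor of that letter. It is \emph{reduced} if every gap contains
both a predecessor and a successor. We need the following consequence of the
Gr\"obner basis of \cite[Theorem 3.1]{MO2}; see also \cite{AD2}.

\begin{proposition}[\cite{MO2,AD2}]\label{normal}
In $H$ we have $twt=tw$ if $w$ contains no predecessor of $t$, and $twt=wt$ if
$w$ contains no successor of $t$. Every element of $H$ is represented by a
reduced word, which is unique up to the commutations {\rm(ii)}.
\end{proposition}

Thus the reduced words for $h\in H$ are its shortest words. Let $\ell(h)$ be
their length. For $g,h\in H$ put
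\[
g\circ h=\begin{cases}gh&\text{if }\ell(gh)=\ell(g)+\ell(h),\\
0&\text{otherwise.}\end{cases}
\]
The space $K[H]$ with the product $\circ$ is the associated graded algebra of
$A$, which we denote by $N$. It is generated by $V$, subject to (ii) and to the
vanishing of all non-reduced words. Juxtaposition of elements or subsets of $H$
always means the product in $H$. For $J,J'\s H$ we write $J\circ J'$ for the set
of non-zero products $g\circ h$ with $g\in J$, $h\in J'$. An ideal of $H$,
possibly empty, spans an ideal of both $A$ and $N$.

The set of letters of a word depends only on the element it represents. A word or
an element is \emph{full} if this set is $V$, and $F$ denotes the ideal of full
elements. A prime ideal of $A$ or $N$ is \emph{full} if it contains no $t\in V$,
and a simple module is \emph{full} if its annihilator is. Reversing words and
arrows turns every statement into a \emph{dual} one.

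Section~\ref{words} contains the combinatorics of the two products. Prime ideals
are treated in Section~\ref{primes}, and the main theorem is proved in
Section~\ref{reps}. The last two sections apply it to algebras with and without a
polynomial identity.

\section{Products of reduced words}\label{words}

We first show that a word can be reduced in two passes, one in each direction.
Let $\Succ(t)$ be the set of successors of $t$. For $U\s V$ put
\[
U\cdot t=\begin{cases}(U\setminus\{t\})\cup\Succ(t)&\text{if }t\in U,\\
U&\text{if }t\notin U.\end{cases}
\]
This is a Boolean version of the matrix representations in \cite{GM,AD1,Fo}.
Read a word $w$ from left to right, starting with the set $U$ and applying this
rule. Keep a letter if it belongs to the current set when it is read, and erase
it otherwise. Let $U\cdot w$ be the final set and $U\rr w$ the word of kept
letters, and put $R(w)=V\cdot w$. Clearly
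\[
U\rr(uv)=(U\rr u)\bigl((U\cdot u)\rr v\bigr).
\]
Dually, reading from right to left and using predecessors, we define $w\cdot U$,
$w\rl U$ and $L(w)=w\cdot V$.

\begin{lemma}\label{passes}
\begin{enumerate}
\item[1)] The set $U\cdot w$ is monotone in $U$ and depends only on the image of
$w$ in $H$. In particular $R(gh)=R(g)\cdot h\s R(h)$ for $g,h\in H$.
\item[2)] The word $U\rr w$ is p-reduced, and $V\rr w=w$ if $w$ is p-reduced. If
$w'=U\rr w$ is full, then $U\cdot w=R(w')$, and this is the set of letters whose
last occurrence in $w'$ is followed, somewhere, by a predecessor.
\item[3)] For $h\in H$ we have $hw=h\,(R(h)\rr w)$ in $H$.
\item[4)] If $U\rr c$ is full, then $U\rr(cb)=(U\rr c)\,b$ in $H$, for every word $b$.
\item[5)] If $w$ is p-reduced, then $w\rl V$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The maps $U\mapsto U\cdot t$ preserve unions, so it suffices to check the
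relations on singletons. This is immediate for (i) and (ii). If $s\to t$, then
each of $st$, $sts$, $tst$ sends $\{t\}$ to $\Succ(t)$, sends $\{s\}$ to
$(\Succ(s)\setminus\{t\})\cup\Succ(t)$, and fixes the other singletons.

2) A letter leaves the current set exactly when it is kept, and it returns
exactly when one of its predecessors is next kept. All assertions follow.

3) If we start from $V$, then $t$ is erased only if some $t$ was kept earlier and
no predecessor of $t$ has been kept since. By Proposition~\ref{normal}, $V\rr w=w$
in $H$. Apply this to a word $u$ representing $h$ and to $uw$.

4) Put $c'=U\rr c$. By 2), $U\rr(cb)=c'(R(c')\rr b)$, which equals $c'b$ in $H$ by 3).

5) By the dual of 2), every gap in $w\rl V$ contains a successor. It remains to
see that each erasure leaves the word p-reduced. An erasure removes the first
letter of a factor $tw't$, where $w'$ contains neither $t$ nor a successor of
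$t$. The remaining gaps of $t$ can only grow. The erased letter matters for a gap
of $s\neq t$ only if $t\to s$. But then $s$ does not occur in $w'$, so this gap
contains the second $t$ as well.
\end{proof}

Let $u$ be a p-reduced word, $v$ any word and $v'=R(u)\rr v$. Then
$uv'=V\rr(uv)$ is p-reduced. Hence $(uv')\rl V=(u\rl L(v'))(v'\rl V)$ is a reduced
word for $uv$. Since $v'\rl V=v'$ in $H$, we obtain the following equality of
elements of $H$:
\begin{equation}\label{product}
uv=\bigl(u\rl L(v')\bigr)\circ v',\qquad\text{where }v'=R(u)\rr v.
\end{equation}

\begin{lemma}\label{stable}
Let $h,g\in F$ satisfy $h\circ g\neq0$, and let $x,y\in H$. If $L(gy)=L(g)$, then
$h\circ(gy)\neq0$. Dually, if $R(xh)=R(h)$, then $(xh)\circ g\neq0$.
\end{lemma}

\begin{proof}
Represent $h$ and $g$ by reduced words. Their concatenation is reduced, so
$R(h)\rr g=g$ and $h\rl L(g)=h$. By Lemma~\ref{passes}, 4), the word
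$v'=R(h)\rr(gy)$ represents $gy$. Thus $L(v')=L(g)$, and \eqref{product} reads
$hgy=h\circ(gy)$.
\end{proof}

\emph{For the rest of this section $\Theta$ is non-empty and has no sources and
no sinks.}

\begin{lemma}\label{split}
For every ideal $J$ of $H$ we have $JF^{n^2+n}J\s J\circ J$.
\end{lemma}

\begin{proof}
We claim that $R(h)\rr c$ is full whenever $h\in H$ and $c$ is a concatenation of
$n$ full words. The set $R(h)$ meets every oriented cycle, because $V$ does, and
a vertex which leaves the current set is replaced by all its successors. As there
are no sources, every vertex $t$ can be reached from a cycle. So there is a path
$t_1\to\cdots\to t_m=t$ with $t_1\in R(h)$ and $m\leqslant n$. The first
occurrence of $t_1$ in $c$ is kept. Once $t_j$ is kept, so is the next occurrence
of $t_{j+1}$. By induction $t_j$ is kept within the first $j$ full factors of
$c$, which proves the claim.

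Let $a,b$ be reduced words for elements of $J$, and let $c_1,c_2$ be
concatenations of $n^2$ and of $n$ full words, respectively. By the claim, applied
$n$ times, $c_1'=R(a)\rr c_1$ is a concatenation of $n$ full words. The word
$u=ac_1'$ is p-reduced and represents $ac_1$. The claim and
Lemma~\ref{passes}, 4) show that $v'=R(u)\rr(c_2b)$ lies in $Hb$. Their duals
show that $u\rl L(v')$ lies in $aH$. By \eqref{product},
$ac_1c_2b\in(aH)\circ(Hb)\s J\circ J$.
\end{proof}

Let $\mathcal R_k$ be the ideal of $H$ generated by all $h$ with
$|R(h)|\leqslant k$, and define $\mathcal L_k$ dually. Then
\[
\emptyset=\mathcal R_0\s\mathcal R_1\s\cdots\s\mathcal R_n=H,\qquad
\emptyset=\mathcal L_0\s\mathcal L_1\s\cdots\s\mathcal L_n=H.
\]
These chains are analogues of the ideal chains of $C_n$ in \cite[Section 3]{OW1}.
For $1\leqslant k,l\leqslant n$ put
\[
Z_{k,l}=\mathcal R_{k-1}\cup\mathcal L_{l-1},\qquad
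I_{k,l}=(\mathcal R_k\cap\mathcal L_l\cap F)^{n^2+n+2}.
\]
The next result is the key to the paper.

\begin{proposition}\label{assoc}
If $u\in I_{k,l}$ and $x,y\in H$, then
\[
(x\circ u)y\equiv x\circ(uy)\quad\text{and}\quad x(u\circ y)\equiv(xu)\circ y
\pmod{K[Z_{k,l}]}.
\]
\end{proposition}

\begin{proof}
Each of the four expressions is $0$ or $xuy$, so we may assume that
$xuy\notin Z_{k,l}$. By Lemma~\ref{split}, $u=h\circ g$ for some
$h,g\in\mathcal R_k\cap\mathcal L_l\cap F$. Write $h=h_1ah_2$ with
$|R(a)|\leqslant k$. Then $R(xh_1a)\s R(h_1a)\s R(a)$. The first set has at least
$k$ elements, since $xuy\notin\mathcal R_{k-1}$. So the three sets coincide, and
applying $h_2$ gives $R(xh)=R(h)$. Dually $L(gy)=L(g)$. Now Lemma~\ref{stable}
yields, in turn,
\[
uy=h\circ(gy),\qquad xu=(xh)\circ g,\qquad xuy=(xh)\circ(gy).
\]
Therefore $\ell(xuy)+\ell(u)=\ell(xu)+\ell(uy)$, that is,
\[
\ell(x)+\ell(u)-\ell(xu)=\ell(x)+\ell(uy)-\ell(xuy).
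\]
Hence $x\circ u\neq0$ if and only if $x\circ(uy)\neq0$. This proves the first
congruence, and the second is dual.
\end{proof}

\section{Prime ideals in $K[\HK_\Theta]$}\label{primes}

We begin by disposing of sources and sinks. Substituting $0$ or $1$ for a
generator $t$ turns the presentation of $A$ into that of the algebra of the graph
with $t$ deleted. So for $X\s V$ there is an epimorphism
$\pi_X\colon A\to K[\HK_{X^\circ}]$ which sends the vertices outside $X$ to $0$,
fixes those of $X^\circ$, and sends the other vertices of $X$ to $1$.

\begin{lemma}\label{core}
For any $\Theta$, every prime ideal of $A$ is the inverse image under $\pi_X$ of a
full prime ideal of $K[\HK_{X^\circ}]$. The set $X$ and this ideal are unique. The
corresponding statement holds for simple modules.
\end{lemma}

\begin{proof}
Given a prime ideal $\p$, we must take $X=V\setminus\p$, and we may assume that
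$X=V$. By Proposition~\ref{normal}, $tA(1-t)=0$ if $t$ is a source and
$(1-t)At=0$ if $t$ is a sink. In both cases $1-t\in\p$. Delete $t$ and repeat. For
a simple module apply this to its annihilator.
\end{proof}

The following lemma on Morita contexts is well known, compare \cite{Am,NW}. We
recall the argument because we need the formulas.

\begin{lemma}\label{morita}
Let $\Gamma$ be an algebra with idempotents $f_1$ and $f_2=1-f_1$, and put
$\Gamma_{ij}=f_i\Gamma f_j$.
\begin{enumerate}
\item[1)] The map $\q\mapsto\{a\in\Gamma_{22}:\Gamma_{12}a\Gamma_{21}\s\q\}$ is a
bijection from the prime ideals of $\Gamma_{11}$ not containing
$\Gamma_{12}\Gamma_{21}$ onto the prime ideals of $\Gamma_{22}$ not containing
$\Gamma_{21}\Gamma_{12}$.
\item[2)] Let $M$ be a simple $\Gamma_{11}$-module with
$M\Gamma_{12}\Gamma_{21}\neq0$. The functions $\Gamma_{21}\to M$, $v\mapsto m(uv)$,
where $m\in M$ and $u\in\Gamma_{12}$, span a simple $\Gamma_{22}$-module under
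$(\phi a)(v)=\phi(av)$. This gives a bijection onto the simple
$\Gamma_{22}$-modules not annihilated by $\Gamma_{21}\Gamma_{12}$. It preserves
endomorphism rings and acts on annihilators as in 1).
\end{enumerate}
The inverse bijections are obtained by interchanging the indices.
\end{lemma}

\begin{proof}
For any idempotent $f$, the map $\mathfrak P\mapsto f\mathfrak Pf$ is a bijection
from the primes of $\Gamma$ not containing $f$ onto the primes of $f\Gamma f$.
Likewise $S\mapsto Sf$ is a bijection from the simple $\Gamma$-modules with
$Sf\neq0$ onto the simple $f\Gamma f$-modules, compatible with annihilators. One
recovers $S$ as the quotient of $Sf\otimes_{f\Gamma f}f\Gamma$ by its largest
submodule annihilated by $f$, so endomorphism rings are preserved; see
\cite[Section 6.2]{Gr}.

If $\mathfrak P$ is prime and $f_1\notin\mathfrak P$, then $a\in\Gamma_{22}$ lies
in $\mathfrak P$ exactly when
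$\Gamma_{12}a\Gamma_{21}=f_1\Gamma a\Gamma f_1\s\mathfrak P$. Taking $a=f_2$ and
using symmetry, we see that both sets in 1) correspond to the primes of $\Gamma$
containing neither $f_1$ nor $f_2$. This proves 1). In the same way $M=Sf_1$ is
matched with $Sf_2=M\Gamma_{12}$. Since $S$ is simple, the map which sends
$w\in Sf_2$ to the function $v\mapsto wv$ on $\Gamma_{21}$ is injective. Its image
is the module described in 2).
\end{proof}

\emph{Until the end of this section $\Theta$ is again non-empty, without sources
and sinks.} Let $\p$ be a prime ideal of $A$ or of $N$. If two ideals $J,J'$ of $H$
are not contained in $\p$, then neither are $JJ'$ and $J\cap J'$; in the case of
$N$ use $J\circ J'\s JJ'$. As $F=\bigcap_{t\in V}HtH$, it follows that $\p$ is full
if and only if $F\nsubseteq\p$. The \emph{type} of a full prime $\p$ is the pair
$(k,l)$, where $k$ and $l$ are least such that $\mathcal R_k\nsubseteq\p$ and
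$\mathcal L_l\nsubseteq\p$. The type of a full simple module is that of its
annihilator.

Let $Z=Z_{k,l}$, let $I\s I_{k,l}$ be an ideal of $H$, and let $\overline{K[I]}$ be
the image of $K[I]$ in $K[H]/K[Z]$. Put
\[
\Gamma(I)=\begin{pmatrix}N/K[Z]&\overline{K[I]}\\[2pt]
\overline{K[I]}&A/K[Z]\end{pmatrix}.
\]
An entry in position $(i,j)$ is multiplied by an entry in position $(j,j')$ using
$\circ$ if $j=1$, and using the product of $A$ if $j=2$. This multiplication is
associative. Indeed, if a product of three entries involves both operations, then
the middle entry is off the diagonal, and Proposition~\ref{assoc} applies. The
ideals $\Gamma_{12}\Gamma_{21}$ and $\Gamma_{21}\Gamma_{12}$ are spanned by the
images of $I^2$ and $I\circ I$, respectively. We call
\[
P(I)=(uv)_{u,v\in I}
\]
the \emph{sandwich matrix} of $I$. Its entries are computed in $H$ and then
regarded as elements of $N$.

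\begin{theorem}\label{spec}
Let $1\leqslant k,l\leqslant n$ and $I=I_{k,l}$. The map
\[
\q\longmapsto\widehat\q=\{a\in A: IaI\s\q\}
\]
is a bijection from the full primes of $N$ of type $(k,l)$ onto those of $A$. The
ideal $\widehat\q$ is right primitive if and only if $\q$ is. It is maximal if and
only if for every ideal $\mathfrak a\supsetneq\q$ of $N$ there is an $I\times I$
matrix $T$ over $\mathfrak a$, with finitely many non-zero entries, such that
$P(I)\circ T\circ P(I)\equiv P(I)$ modulo $\q$.
\end{theorem}

\begin{proof}
A full prime of type $(k,l)$, in either algebra, contains $Z$. It contains neither
$I^2$ nor $IF^{n^2+n}I$, and so by Lemma~\ref{split} it does not contain
$I\circ I$. Conversely, $I^2$ and $I\circ I$ lie in
$\mathcal R_k\cap\mathcal L_l\cap F$. So a prime which contains $Z$ and fails to
contain one of these two sets is full of type $(k,l)$. The first two assertions
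now follow from Lemma~\ref{morita}, applied to $\Gamma(I)$.

For the last one, factor out the prime of $\Gamma(I)$ with corners $\q$ and
$\widehat\q$. In the prime algebra so obtained, $\Gamma_{21}\mathfrak a\Gamma_{12}$
is a non-zero ideal of $\Gamma_{22}$ for each non-zero ideal $\mathfrak a$ of
$\Gamma_{11}$. Every non-zero ideal $\mathfrak b$ of $\Gamma_{22}$ contains an
ideal of this form: take $\mathfrak a=\Gamma_{12}\mathfrak b\Gamma_{21}$. Hence
$\widehat\q$ is maximal if and only if for every $\mathfrak a\supsetneq\q$ there is
a finite sum with $T_{vu}\in\mathfrak a$ such that
\[
1-\sum_{v,u\in I}v\circ T_{vu}\circ u\in\widehat\q .
\]
By the definition of $\widehat\q$ and associativity of $\Gamma(I)$, this says that
$u'v'\equiv\sum(u'v)\circ T_{vu}\circ(uv')$ modulo $\q$ for all $u',v'\in I$.
\end{proof}

\section{Irreducible representations of $K[\HK_\Theta]$}\label{reps}

We pass from $A$ to $N$, and then from $N$ to a quiver. For an $N$-module $M$ let
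$\rho(h)$ denote the operator given by $h\in H$, so that
$\rho(g)\rho(h)=\rho(g\circ h)$.

\begin{proposition}\label{rows}
Let $\Theta$ be non-empty, without sources and sinks. Let $M$ be a full simple
$N$-module of type $(k,l)$, and let $I\s I_{k,l}$ be an ideal of $H$ with
$\rho(I)\neq0$. Let $\widehat M$ be the row space of the block matrix $\rho(P(I))$,
that is, the span of the functions
\[
I\to M,\quad v\mapsto m\rho(uv)\qquad(m\in M,\ u\in I),
\]
with $H$ acting by $(\phi h)(v)=\phi(hv)$. Then $\widehat M$ does not depend on $I$,
and $M\mapsto\widehat M$ is a bijection from the full simple $N$-modules onto the
full simple $A$-modules. It preserves endomorphism rings, and
\[
\dim\widehat M\leqslant4^n\dim M,\qquad\dim M\leqslant4^n\dim\widehat M .
\]
\end{proposition}

\begin{proof}
Since $\rho(I^2)\neq0$, the module is simple by Lemma~\ref{morita}. Restriction of
functions from $I_{k,l}$ to $I$ is $H$-linear, and the image of the module defined
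by $I_{k,l}$ contains the module defined by $I$. Both modules are simple, so they
are isomorphic. For $I=I_{k,l}$, Lemma~\ref{morita} and the first paragraph of the
proof of Theorem~\ref{spec} give a bijection between the modules of type $(k,l)$
which preserves endomorphism rings.

Fix a reduced word for each element of $I$. For $U,U'\s V$ and $m\in M$ let
$\gamma_{U,U'}(m)$ be the function whose value at $v\in I$ is $m\rho(U\rr v)$ if
$L(U\rr v)=U'$, and $0$ otherwise. By \eqref{product}, the function
$v\mapsto m\rho(uv)$ equals $\sum_{U'}\gamma_{R(u),U'}\bigl(m\rho(u\rl U')\bigr)$.
So $\widehat M$ lies in the sum of the images of the $4^n$ linear maps
$\gamma_{U,U'}$.

By the inverse construction in Lemma~\ref{morita}, $M$ is isomorphic to the span of
the functions $u\mapsto w(v\circ u)$ on $I$, where $w\in\widehat M$ and $v\in I$.
Such a function equals $(wv)u$ on the set $\{u:v\circ u\neq0\}$ and vanishes
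elsewhere. This set depends only on two subsets of $V$: the letters whose last
occurrence in $v$ is followed by a predecessor, and those whose last occurrence is
followed by a successor. The second inequality follows.
\end{proof}

Thus for finite dimensional $M$ we have
\[
\dim\widehat M=\rk\rho(P(I)).
\]
A finite submatrix suffices. If $u_0,v_0\in I$ and $\rho(u_0v_0)\neq0$, one may use
the rows $u_0h$ and the columns $hv_0$ with $\ell(h)<4^n\dim M$, because
$\widehat M$ and its dual are simple of dimension at most $4^n\dim M$.

We now define the quiver $Q(\Theta)$. Its vertices are the elements $c\in H$
represented by words in which every letter occurs exactly once. Such an element
records which end of each edge comes first, so the vertices correspond to the
acyclic orientations of the underlying graph.
\begin{itemize}
\item \emph{Arrows.} If both a predecessor and a successor of $t$ stand to the
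right of $t$ in $c$, there is an arrow with label $t$ starting at $c$. Its target
is obtained from $c$ by moving $t$ to the right end.
\item \emph{Relations.} Two paths with the same source and with labels $st$ and
$ts$ are equal, whenever $s$ and $t$ are not adjacent in $\Theta$.
\end{itemize}
Let $B$ be the path algebra modulo these relations. A \emph{representation of
$Q(\Theta)$} is a $B$-module $E=\bigoplus_cE_c$. Let $\iota(t)\in B$ be the sum of
the arrows with label $t$. A prime ideal of $B$ is \emph{full} if it contains no
$\iota(t)$. Accordingly, a simple representation is \emph{full} if every $t\in V$
labels an arrow which acts by a non-zero map. For the empty graph $B=K$, and the
unique simple representation is full.

For $v\in F$ let $\tau(v)$ be the vertex of $Q(\Theta)$ formed by the last
occurrences of the letters in a reduced word for $v$. By the definition of reduced
words, $v\circ h\neq0$ if and only if $\tau(v)\circ h\neq0$, and in that case
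$\tau(v\circ h)=\tau(\tau(v)\circ h)$. Consequently a word $w$ labels a path from
$c$ if and only if the word $cw$ is reduced, and this path ends at $\tau(cw)$. By
Proposition~\ref{normal}, $B$ has a basis of paths $[c,h]$ with source $c$ and
label $h\in H$, where $c\circ h\neq0$. Moreover $\iota$ extends to a homomorphism
$\iota\colon N\to B$, and $\iota(h)$ is the sum of the basis elements with
label~$h$.

\begin{proposition}\label{quiver}
The map $E\mapsto\overline E=E/\{m\in E:m\iota(F)=0\}$ is a bijection from the full
simple representations of $Q(\Theta)$ onto the full simple $N$-modules. It
preserves endomorphism rings, and each $E_c$ embeds in $\overline E$. The map
$\mathfrak r\mapsto\{a\in N:\iota(a)\iota(F)\s\mathfrak r\}$ is a bijection between
the full primes of $B$ and of $N$, compatible with annihilators.
\end{proposition}

\begin{proof}
For $v\in F$ put $v[c,h]=v\circ h$ if $\tau(v)=c$, and $v[c,h]=0$ otherwise. This
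makes $K[F]$ a right $B$-module. It is an $(N,B)$-bimodule, since
$\tau(x\circ v)=\tau(v)$ whenever $x\circ v\neq0$. The properties of $\tau$ give
\[
v\,\iota(a)=v\circ a,\qquad\iota(v\beta)=\iota(v)\beta
\qquad(v\in K[F],\ a\in N,\ \beta\in B).
\]
Regard $B$ as a $(B,N)$-bimodule through $\iota$. The two identities show that the
pairings $(\beta,v)\mapsto\beta\iota(v)\in B$ and $(v,\beta)\mapsto v\beta\in N$
make
\[
\Gamma=\begin{pmatrix}B&B\\K[F]&N\end{pmatrix}
\]
an associative algebra. Here $\Gamma_{21}\Gamma_{12}=K[F]$. The ideal
$\Gamma_{12}\Gamma_{21}$ is spanned by the paths with full label, so it equals
$\bigcap_tB\iota(t)B$. Therefore the primes and the modules occurring in
Lemma~\ref{morita} are exactly the full ones, and the formulas of that lemma become
those in the statement. Finally, if $0\neq m\in E_c$, then $E=mB=m\iota(N)$. As
$E\iota(F)\neq0$, we get $m\iota(F)\neq0$.
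\end{proof}

Now let $\Theta$ be arbitrary, let $X\s V$, and let $E$ be a full simple
representation of $Q(X^\circ)$. Apply Propositions~\ref{quiver} and~\ref{rows} to
the graph $X^\circ$, forming first $M=\overline E$ and then $\widehat M$. If
$X^\circ$ is empty, put $\widehat M=K$. Let $S(X,E)$ be $\widehat M$, regarded as
an $A$-module through $\pi_X$. Combining these propositions with Lemma~\ref{core}
and Theorem~\ref{spec}, we arrive at the main result.

\begin{theorem}\label{main}
Let $\Theta$ be any finite oriented graph and $K$ any field.
\begin{enumerate}
\item[1)] The modules $S(X,E)$, where $X\s V$ and $E$ is a full simple
representation of $Q(X^\circ)$, are simple and pairwise non-isomorphic. Every
simple $K[\HK_\Theta]$-module is isomorphic to one of them.
\item[2)] $X$ is the set of generators which do not annihilate $S(X,E)$. The
endomorphism rings of $S(X,E)$ and $E$ are isomorphic, and $S(X,E)$ is finite
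dimensional if and only if $E$ is.
\item[3)] The prime ideals of $K[\HK_\Theta]$ are in bijection with the pairs
$(X,\mathfrak r)$, where $\mathfrak r$ is a full prime of the algebra $B$ of
$Q(X^\circ)$. The annihilator of $S(X,E)$ corresponds to $X$ and the annihilator
of $E$. In particular, right primitive ideals correspond to each other.
\end{enumerate}
\end{theorem}

The core of $X$ is empty exactly when $X$ contains no oriented cycle. Such sets
index the idempotents of $H$ \cite[Theorem 3.6]{Fo}, and they give one-dimensional
representations. All other irreducible representations come from sandwich
matrices. So the alternative found in \cite{W} persists for every graph. Note also
that if $\Theta$ is a tournament, then the quivers $Q(X^\circ)$ have no relations.

\section{Algebras with a polynomial identity}\label{PI}

The criterion of \cite{MO1} says that $A$ is a PI-algebra if and only if $V^\circ$
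is a disjoint union of oriented cycles. Indeed, two cycles joined by an oriented
path lie in one component of $V^\circ$. Conversely, every arrow of $V^\circ$ lies
on an oriented walk from a cycle to a cycle. If different cycles are never joined,
then this arrow lies on a cycle, and different cycles are disjoint. In this case
$X^\circ$ is the union of the cycles contained in $X$.

Let $K'\supseteq K$ be a field, $0\neq q\in K'$ and $n\geqslant3$. Let $G$ be the
$K'$-space with basis $e_1,\ldots,e_n$, and put $e_{n+1}=qe_1$. The formulas
\[
e_ix_i=e_{i+1},\qquad e_jx_i=e_j\quad(1\leqslant j\leqslant n,\ j\neq i)
\]
define an action of $C_n$ on $G$, a linear variant of the actions in
\cite{AD1,Le}. Let $G_0$ be the span of the vectors $\alpha_i=e_i-e_{i+1}$,
$1\leqslant i\leqslant n$. Any $n-1$ of them are linearly independent. If $q\neq1$,
then $G_0=G$. If $q=1$, then $G_0$ is an invariant hyperplane and $C_n$ acts
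trivially on $G/G_0$. For $1\leqslant k\leqslant n-1$ put
\[
W(n,k,q)=\begin{cases}\ext{k}G&\text{if }q\neq1,\\
\ext{k-1}G_0&\text{if }q=1,\end{cases}
\qquad\text{so that}\quad
\dim_{K'}W(n,k,q)=\begin{cases}\binom nk&\text{if }q\neq1,\\[3pt]
\binom{n-1}{k-1}&\text{if }q=1.\end{cases}
\]
Exterior powers play a similar role for monoids of non-decreasing functions
\cite{HT} and for affine Weyl groups \cite{Hu}. For a cycle, $N$ is the affine
nilTemperley--Lieb algebra, and Steps 1 and 2 below rederive its known action on
particle configurations, see \cite{BM}.

\begin{theorem}\label{list}
Assume that $K[\HK_\Theta]$ is a PI-algebra. Let $X\s V$, and let $n_1,\ldots,n_r$
be the lengths of the oriented cycles contained in $X$. The modules $S(X,E)$ are,
without repetition, the tensor products
\[
W(n_1,k_1,q_1)\otimes_{K'}\cdots\otimes_{K'}W(n_r,k_r,q_r),
\]
regarded as $A$-modules through $\pi_X$. They are indexed by integers
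$1\leqslant k_j\leqslant n_j-1$ and a maximal ideal $\mathfrak m$ of
$K[z_1^{\pm1},\ldots,z_r^{\pm1}]$. Here $K'$ is the residue field of
$\mathfrak m$, a finite extension of $K$, and $q_j$ is the image of
$(-1)^{k_j-1}z_j$ in $K'$.
\end{theorem}

\begin{proof}
We may assume that $\Theta=X^\circ$ and $r\geqslant1$.

\emph{Step 1: the quiver of one cycle.} Identify $x_i$ with $i\in\mathbb Z/n$. A
word is reduced if and only if the occurrences of $x_i$ and $x_{i+1}$ alternate,
for each $i$. The map $c\mapsto R(c)=\{i:x_i\text{ precedes }x_{i-1}\text{ in }c\}$
identifies the vertices of the quiver with the proper non-empty subsets of
$\mathbb Z/n$. An arrow with label $x_i$ starts at $U$ when $i\in U$ and
$i+1\notin U$, and it replaces $i$ by $i+1$.

In a full reduced word $h$ the first occurrences of the letters can be commuted to
the front, where they form a vertex $c$. By alternation, $c$ is the only vertex
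with $c\circ h\neq0$. By Lemma~\ref{passes}, 2) and its dual,
\begin{equation}\label{onepath}
\text{each $h\in F$ labels exactly one path, which goes from $L(h)+1$ to $R(h)$.}
\end{equation}
In particular $|L(h)|=|R(h)|$, and $c$ labels a closed path at $c$. Any closed path
uses all labels equally often, so a non-trivial closed path at $c$ begins, up to
commutations, with $[c,c]$. Hence the closed paths at $c$ are the powers of
$[c,c]$. If an arrow with label $x_i$ starts at $c$, then some word for $c$ begins
with $x_i$; so every arrow lies on a closed path. From any $k$-element set the
arrows with labels other than $x_n$ lead to $\{n-k+1,\ldots,n\}$. Thus the
$k$-element sets form a strongly connected component.

\emph{Step 2: the full simple representations.} Let $e_U\in\ext{k}G$ be the product
of the $e_i$, $i\in U$, in increasing order. Make $E(n,k,q)=\ext{k}G$ a
representation of the quiver by placing $K'e_U$ at $U$ and letting an arrow with
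label $x_i$ act as $x_i$ does. In these bases the arrows with label $x_n$ act by
$(-1)^{k-1}q$ and the others by $1$. So $[c,c]$ acts by $(-1)^{k-1}q$.

For $r$ cycles, $B$ is the tensor product of the algebras of the single cycles, and
its corner at any vertex is $K[z_1,\ldots,z_r]$, where $z_j$ is the closed path
just described for the $j$th cycle. A simple representation is determined by any of
its non-zero spaces, viewed as a simple module over the corner. If it is full, then
some path with full label acts non-trivially, and so does $z_1\cdots z_r$ at the
source of this path. The representations
$E=\bigotimes_{K'}E(n_j,k_j,q_j)$ are simple, because they live on one strongly
connected component, with bijective arrows and with spaces simple over the corners.
It follows that they are exactly the full simple representations, without
repetition. By \eqref{onepath}, $\overline E=E$.

\emph{Step 3: the row space.} In Proposition~\ref{rows} take $I=HhH$, where
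$h\in I_{k,l}$ and $\rho(h)\neq0$. This ideal is a direct product of principal
ideals of the monoids $C_{n_j}$, and $\rho(P(I))$ is the Kronecker product over
$K'$ of the corresponding matrices. It therefore suffices to show that the row
space is $W(n,k,q)$ for the module $E(n,k,q)$ and an ideal $I=C_nhC_n$, where $h$
is full and $|R(h)|=k$.

On a cycle $|U\cdot x_i|\leqslant|U|$, so $|L(u)|=|R(u)|\leqslant k$ for $u\in I$.
The image of $u$ on $G$ is spanned by the $e_i$ with $i\in R(u)$. By
\eqref{onepath}, $e_U\rho(u)$ equals $e_Uu$ if $U=L(u)+1$, and is $0$ otherwise. We
claim that
\[
e_U\rho(uv)=(e_U\rho(u))\,v\qquad(u,v\in I).
\]
If $|R(uv)|<k$, both sides vanish. Otherwise the inclusion $L(uv)\s L(u)$ is an
equality, and the claim follows from the formula for $\rho$.

Extending the path of $h$ at either end, we see that every $k$-element set is of
the form $R(u)$, and also of the form $L(v)$, with $u,v\in I$. So the vectors
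$e_U\rho(u)$ span $\ext{k}G$, and by the claim the row space is the $C_n$-module
$\ext{k}G/\{\omega:\omega I=0\}$. Elements $v\in I$ with $|L(v)|<k$ annihilate
$\ext{k}G$. If $|L(v)|=k$, then $v$ has rank $k$ on $G$. For $i\notin L(v)$ we have
$x_iv=v$, hence $\alpha_iv=0$, and these $\alpha_i$ form a basis of the kernel of
$v$. So $\omega v=0$ if and only if
$\omega\wedge\bigwedge_{i\notin L(v)}\alpha_i=0$. Consequently
\[
\omega I=0\iff\omega\wedge\ext{n-k}G_0=0 .
\]
For $q\neq1$ this means that $\omega=0$. For $q=1$ it means that
$\omega\in\ext{k}G_0$, and
$\ext{k}G/\ext{k}G_0\cong(G/G_0)\otimes\ext{k-1}G_0\cong\ext{k-1}G_0$.
\end{proof}

For $0\leqslant i\leqslant n-2$ let $s_i=x_nx_1\cdots x_ix_{n-1}\cdots x_{i+1}$.
Let $P_i$ be the sandwich matrix of the semigroup of matrix type over the powers of
$s_i$ constructed in \cite{OW1}, and let $P_i(\lambda)$ be its value at
$s_i=\lambda$. We can now find the degrees of the representations in \cite{W}.

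\begin{corollary}
For $0\neq\lambda\in K$ we have
\[
\rk P_i(\lambda)=\begin{cases}\binom n{i+1}&\text{if }\lambda\neq(-1)^{n-i},\\[3pt]
\binom{n-1}{i+1}&\text{if }\lambda=(-1)^{n-i}.\end{cases}
\]
\end{corollary}

\begin{proof}
We may assume that $K$ is algebraically closed. By \cite[Proposition 4.1 and
Section 5]{W}, $C_n$ has an irreducible representation of degree
$\rk P_i(\lambda)$ which sends $s_i$ to $\lambda$ times an idempotent of rank one,
and which vanishes on a non-empty ideal if $i<n-2$. It is full, so it is some
$W(n,j,q)$. Put $k=n-i-1$. As $R(s_i)=\{i+2,\ldots,n\}$, the element $s_i$ has rank
$k$ on $G$, with kernel inside $G_0$. Its rank on $W(n,j,q)$ is therefore
$\binom kj$ if $q\neq1$ and $\binom{k-1}{j-1}$ if $q=1$. Hence $j=k$, or else the
module is the trivial one, $W(n,1,1)$. The latter forces $i=n-2$, so again $j=k$.
The image of $s_i$ on $\ext{k}G$ is spanned by $e_{R(s_i)}$, an eigenvector with
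eigenvalue $(-1)^{k-1}q$ by Step 2. Thus $\lambda=(-1)^{n-i}q$.
\end{proof}

For $n=3$ the exceptional ranks are $\rk P_0(-1)=2$ and $\rk P_1(1)=1$, in
agreement with \cite[Section 6]{W}.

\section{Algebras without a polynomial identity}\label{wild}

Finally we show that for all remaining graphs the set of parameters in
Theorem~\ref{main} is as complicated as it can be for a finitely generated algebra.

\begin{theorem}\label{universal}
Assume that $K[\HK_\Theta]$ is not a PI-algebra, and let $D$ be any finitely
generated $K$-algebra. There is an injection from the simple $D$-modules into the
simple $K[\HK_\Theta]$-modules which preserves endomorphism rings, finite
dimensionality and infinite dimensionality.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may assume that $\Theta=V^\circ$, and it suffices to
construct full simple representations of $Q(\Theta)$. Some connected component of
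$\Theta$ is not a cycle. A shortest oriented cycle in this component has no chords,
so one of its vertices, say $s$, is adjacent to a vertex $t$ outside it. Let the
word $a$ list the vertices of this cycle, let $b$ list all other vertices of
$\Theta$, and put $c=ba$. The words $ca$ and $cc$ are reduced, and
$\tau(ca)=\tau(cc)=c$. So $a$ and $c$ label closed paths at $c$. Let $\Omega$ be the
strongly connected component of $c$ in $Q(\Theta)$.

Let $d_1,\ldots,d_r$ generate $D$ and put $m=r+2$. In the matrix algebra $M_m(D)$,
with matrix units $\varepsilon_{i,j}$, let $\xi$ be the permutation matrix of an
$m$-cycle, and let
\[
\eta=1+\sum_{j=1}^{m-1}\varepsilon_{j,j+1}+\sum_{j=1}^{r}d_j\varepsilon_{1,j+2}.
\]
Both matrices are invertible. As $(\eta-1)^{m-1}=\varepsilon_{1,m}$, the algebra
they generate contains all matrix units, and hence equals $M_m(D)$.

Let $S$ be a simple $D$-module, so that $S^m$ is a simple $M_m(D)$-module. Define
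$E(S)$ by placing $S^m$ at the vertices of $\Omega$ and $0$ elsewhere. An arrow
inside $\Omega$ acts as $\xi$ if its label is $s$, as $\eta\xi^{-1}$ if its label is
$t$, and as the identity otherwise. A path with both ends in $\Omega$ stays in
$\Omega$, and no relation involves both $s$ and $t$. So the relations hold.

The closed paths $a$ and $c$ act as $\xi$ and $\eta$. All arrows inside $\Omega$ are
bijective, and all labels occur among them. Hence $E(S)$ is simple and full. A
homomorphism $E(S)\to E(S')$ is determined by its component at $c$, which commutes
with $\xi$ and $\eta$. Conversely, any $M_m(D)$-linear map, used at all vertices of
$\Omega$, is a homomorphism. Therefore
$\operatorname{Hom}_B(E(S),E(S'))\cong\operatorname{Hom}_D(S,S')$, compatibly with
composition, and the theorem follows.
\end{proof}

A free algebra of rank two has infinite dimensional simple modules. So
Theorems~\ref{list} and~\ref{universal} have the following consequence.

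\begin{corollary}
$K[\HK_\Theta]$ is a PI-algebra if and only if all its irreducible representations
are finite dimensional.
\end{corollary}

In the PI case, arrows lying on no oriented cycle can be deleted without changing
the irreducible representations \cite{OW2,W}. This reduction fails in general. If
$\Theta$ consists of two disjoint cycles joined by one arrow, then
Theorem~\ref{universal} applies to $\Theta$, while the graph without this arrow has
only the representations listed in Theorem~\ref{list}.

\end{document}
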